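\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=3pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}
\title{Imitated Failure:\\Ability and Delay in Contracts for Experimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How should a principal contract for experimentation when the abler agent is the one who should give up first? We study the model of Halac, Kartik and Liu (2016), in which an agent privately knows his ability and privately works on a project of unknown quality. Higher ability makes success more likely and failure more revealing. When the second effect dominates, optimal contracts were known only without discounting. We solve the model for all parameters. The high type can reproduce the low type's failure rate by skipping trials at random, and his information rent is the value of an ironing problem over such imitations. Where he randomizes, the low type's penalties are set to keep the high type indifferent. The optimal contract may also suspend the project and resume it later. For every discount factor below one, a pause of any given length is uniquely optimal on an open set of parameters. In the patient limit one pause suffices, and the principal can do strictly better than without discounting.
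\end{abstract}

\section{Introduction}\label{sec:intro}
A firm that hires a researcher to test an idea often knows neither whether the idea is sound nor how good the researcher is. It may also be unable to see whether the tests are being run. A better researcher is more likely to succeed with a sound idea. For the same reason, his failures say more against the idea, and he may be the one who should abandon it sooner. What contracts should the firm offer in that case?

\citet{hkl2016} posed this problem for an agent of high or low ability. Let $t^H$ and $t^L$ be the efficient numbers of trials for the two types. They characterize optimal contracts when $t^H>t^L$. When $t^H\le t^L$, they do so only in the absence of discounting. The obstacle is the behavior of a high type who takes the low type's contract. He may work, rest, and work again, and his best plan changes with the transfers that the principal is trying to choose. To our knowledge, the discounted problem with $t^H\le t^L$ has remained open.

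This paper solves it. The starting point comes from \citet{lv2025}, who study expert advice. They show that more effective effort makes failure more revealing, and that the weaker experiment is obtained from the stronger one by removing successes at random. We apply this comparison to the two types of agent. The high type cannot remove a public success, but he can skip trials at random and so lower his success rate to that of the low type. Imitations of this kind turn out to be the only deviations that the principal needs to consider.

The argument tracks one likelihood ratio: the probability that the deviating agent has failed so far on a good project, divided by the same probability for an obedient low type. Any incentive given to the low type beyond the minimum enters the high type's rent as a price on the decline of this ratio. The principal can therefore punish every plan along which the ratio rises. She gains nothing against a plan along which it never does. The minimal rent is the value of the best such plan, and it can be computed by ironing.

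This gives the optimal contracts for all parameters. During an initial phase, the low type's penalties are just large enough to make him work. Once the high type's relevant plan becomes random, they are set to keep the \emph{high} type indifferent instead. The low type then has strict incentives at some dates, and penalties at other dates are reduced to compensate.

The solution has a feature that is absent from the two known cases. The rent is convex in the discounted weights of the low type's trials. A late trial can therefore be worth running at a reduced weight even though it is not worth running at once. The principal achieves the reduction by suspending the project. We show that such a pause can be uniquely optimal for every discount factor below one. Its benefit need not vanish as the parties become patient, so the undiscounted solution can differ from the limit of the discounted ones.

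\subsection{Related literature}\label{sec:lit}
The model is that of \citet{hkl2016}, and we use several of their tools. The reduction to penalty contracts, the contract that leaves the low type just willing to work at each date, and the large terminal penalty that keeps him out of the high type's contract are theirs. They also observe that the efficient number of trials is not monotone in ability. For general parameters, they show that the high type's number of trials is efficient and that the low type's is not excessive. The rent formula, the transfers and timing of work in the remaining case, and the results on pauses are new.

Dynamic moral hazard in experimentation is studied by \citet{bh1998} and \citet{hs2013}. \citet{ggm2016} and \citet{klr2020} consider other screening problems with experimentation. More recently, \citet{wu2026} studies a different margin of moral hazard, and \citet{li2026} studies contracting when findings are private. These papers do not solve the case considered here.

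The effect of effort on the meaning of failure, and the thinning comparison in their Lemma~4.3, are taken from \citet{lv2025}. Their expert avoids a more revealing test because of career risk. Our agent is risk neutral and weakens his own test to collect transfers meant for someone else. Shirking as a way to garble a test also appears in \citet{ds2018}, and mixed deviations serve as dual variables in \citet{rahman2012}. Ironing is familiar from \citet{myerson1981}. Here the object that is ironed is a deviation. The value of a pause is related to the value of lotteries in screening problems with bunching \citep{strausz2006}.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:imitation} describes obedience and imitation. Section~\ref{sec:optimal} derives the rent and the optimal menu. Section~\ref{sec:pause} studies pauses. Section~\ref{sec:simple} asks when simpler constructions suffice. Remaining proofs are in the appendices.

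\section{The model}\label{sec:model}
\subsection{Projects, ability, and contracts}
Time is indexed by $t=1,2,\dots$. A principal hires an agent to work on a project that is good with probability $\beta\in(0,1)$. Neither knows its quality. The agent privately knows his type $\theta\in\{L,H\}$, which is independent of quality and equals $H$ with probability $\mu\in(0,1)$.

In each period the agent privately decides whether to run a trial at cost $c>0$. A trial on a bad project fails. A trial on a good project succeeds with probability $\lambda_\theta$, where
\[
0<\lambda_L=\ell<\lambda_H=h<1,\qquad p=1-\ell,\qquad q=1-h.
\]
Success is public, is worth one to the principal, and ends the relationship. Both parties are risk neutral and have discount factor $\delta\in(0,1]$.

A contract specifies a finite terminal date and transfers, of either sign, that depend on whether and when success occurs. The principal commits to a menu of contracts. The agent chooses one of them or an outside option worth zero. He then follows a \emph{plan}, which is the set of dates at which he works if he has not yet succeeded. Indifference is resolved in the principal's favor.

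All payoffs below are divided by $\beta$. We write $\kappa=(1-\beta)/\beta$.

\subsection{Break-even prizes}
After $k-1$ failures, type $\theta$ is just willing to run one last trial if success pays
\begin{equation}\label{eq:b}
b^\theta_k=\frac{c}{\lambda_\theta}\left(1+\frac{\kappa}{(1-\lambda_\theta)^{k-1}}\right).
\end{equation}
This \emph{break-even prize} is strictly increasing in $k$. The efficient number of trials is $t^\theta=\max\{k:b^\theta_k\le1\}$. We assume $\beta\ell\ge c$, so that both numbers are positive. The surplus from the $k$th trial is
\[
s^\theta_k=\lambda_\theta(1-\lambda_\theta)^{k-1}(1-b^\theta_k).
\]
Without discounting, the expected cost of up to $n$ trials, and their net value when success pays $z$, are
\begin{align}
C_\theta(n)&=\frac c{\lambda_\theta}\bigl[1-(1-\lambda_\theta)^n\bigr]+c\kappa n,\notag\\
u_\theta(n,z)&=\bigl[1-(1-\lambda_\theta)^n\bigr]z-C_\theta(n)
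=\sum_{k=1}^n\lambda_\theta(1-\lambda_\theta)^{k-1}(z-b^\theta_k).\label{eq:u}
\end{align}

The high type starts with the lower break-even prize. Because his failures are more revealing, his prize eventually overtakes the low type's and then stays ahead.

\begin{lemma}\label{lem:cross}
If $b^H_n\ge b^L_k$, then $b^H_{n+1}>b^L_{k+1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:b}, $b^H_{n+1}-c/h=(b^H_n-c/h)/q$ and $b^L_{k+1}-c/\ell=(b^L_k-c/\ell)/p$. Since $c/\ell>c/h$, the second identity gives $b^L_{k+1}-c/h<(b^L_k-c/h)/p$. The claim follows from $b^L_k>c/h$ and $q<p$.
\end{proof}

\subsection{Schedules and penalties}
A \emph{schedule} $\tau$ is a list of dates $\tau_1<\dots<\tau_T$ at which the low type is meant to work. It may be empty. It has a \emph{pause} if $\tau_{j+1}>\tau_j+1$ for some $j$. Put
\[
d_j=\delta^{\tau_j},\qquad d_{T+1}=0,\qquad w_j=d_j-d_{j+1}.
\]
All the weights $w_j$ are positive when $\delta<1$.

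Consider plans that use only scheduled dates. Such a plan is described by the number $n_j$ of trials run through date $\tau_j$, where $n_0=0$ and $n_j-n_{j-1}\in\{0,1\}$. For these plans, any contract is equivalent to a fixed payment together with penalties $y_1,\dots,y_T$. Here $y_j$ is the present value lost by not having succeeded by date $\tau_j$. The discounted cost of the plan is $\sum_jd_j[C_\theta(n_j)-C_\theta(n_{j-1})]=\sum_jw_jC_\theta(n_j)$. The agent's payoff is therefore
\begin{equation}\label{eq:payoff}
U_\theta(n)=K+\sum_{j=1}^T\Bigl\{y_j\bigl[1-(1-\lambda_\theta)^{n_j}\bigr]-w_jC_\theta(n_j)\Bigr\},
\end{equation}
where the constant $K$ depends on neither the type nor the plan. Let $U^*_L$ denote the low type's payoff from working at every scheduled date.

The principal can choose $K$ and $y$ freely. She can also rule out all other plans by ending the contract at $\tau_T$ and attaching a sufficiently negative transfer to success at any unscheduled date. The contracts we construct for the low type do this.

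\section{Obedience and imitation}\label{sec:imitation}
It is useful to measure penalties relative to the \emph{break-even contract} $y_j=w_jb^L_j$. Define
\begin{equation}\label{eq:eta}
\eta_j=\sum_{i=j}^Tp^i\,(y_i-w_ib^L_i),\qquad \eta_{T+1}=0.
\end{equation}
The map from $y$ to $\eta$ is a bijection of $\mathbb R^T$. For a plan of type $\theta$, let
\[
M_j=\frac{(1-\lambda_\theta)^{n_j}}{p^j},\qquad M_0=1.
\]
This is the likelihood ratio of continued failure on a good project, under the given plan against an obedient low type.

\begin{lemma}\label{lem:identity}
For either type and every plan that uses only scheduled dates,
\begin{equation}\label{eq:identity}
U_\theta(n)-U_L^*=\sum_{j=1}^Tw_j\bigl[u_\theta(n_j,b^L_j)-u_L(j,b^L_j)\bigr]+\sum_{j=1}^T\eta_j\,(M_{j-1}-M_j).
\end{equation}
Working at every scheduled date is optimal for the low type among these plans if and only if $\eta_j\ge0$ for all $j$.
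\end{lemma}
\begin{proof}
By \eqref{eq:payoff}, the left side of \eqref{eq:identity} equals
\[
\sum_j\bigl\{y_jp^j(1-M_j)-w_j[C_\theta(n_j)-C_L(j)]\bigr\}.
\]
Substitute $y_jp^j=w_jb^L_jp^j+\eta_j-\eta_{j+1}$. The terms in $w_j$ give the first sum in \eqref{eq:identity}. Summation by parts turns $\sum_j(\eta_j-\eta_{j+1})(1-M_j)$ into the second.

Suppose that the low type skips only trial $k$. By \eqref{eq:u}, $u_L(j-1,b^L_j)=u_L(j,b^L_j)$, so the first sum vanishes. The second is $\eta_k(1-1/p)$. Obedience thus requires $\eta_k\ge0$. Conversely, suppose $\eta\ge0$. For any plan of the low type, $n_j\le j$ implies $u_L(n_j,b^L_j)\le u_L(j,b^L_j)$, and $M_j=p^{n_j-j}$ is nondecreasing in $j$. Both sums are nonpositive.
\end{proof}

Under a deterministic plan, the high type's ratio falls when he works and rises when he rests. Randomization lets him keep it constant on average. One way to do so is to run each trial independently with probability $\ell/h$. There is a cheaper way, which keeps his cumulative number of trials as concentrated as possible.

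Let $\psi:(0,1]\to[0,\infty)$ be the piecewise affine function with nodes $\psi(q^n)=n$. It is decreasing and convex, and $\psi(qS)=\psi(S)+1$. For $M\in D_j=[(q/p)^j,p^{-j}]$, define
\begin{equation}\label{eq:r}
r_j(M)=c\left\{\frac{\kappa p}{\ell}(1-M)+\Bigl(\frac1\ell-\frac1h\Bigr)(1-Mp^j)+\kappa\bigl[j-\psi(Mp^j)\bigr]\right\}.
\end{equation}
Substitution of \eqref{eq:b} in \eqref{eq:u} shows that
\begin{equation}\label{eq:nodes}
r_j(q^n/p^j)=u_H(n,b^L_j)-u_L(j,b^L_j)\qquad(n=0,\dots,j).
\end{equation}
The function $r_j$ is concave and is affine between these nodes. Its slope is
\begin{equation}\label{eq:slope}
r_j'(M)=p^j\,(b^H_n-b^L_j)\qquad\text{for } q^n<Mp^j<q^{n-1}.
\end{equation}

Call a path $M$ with $M_0=1$ an \emph{imitation path} if
\begin{equation}\label{eq:path}
\frac qp\,M_{j-1}\le M_j\le M_{j-1}\qquad(j=1,\dots,T).
\end{equation}
Along such a path, the conditional success rate on a good project lies between $\ell$ and $h$ at every scheduled date.

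\begin{lemma}\label{lem:thin}
For every imitation path $M$, the high type has a random plan whose expected payoff, under any contract, exceeds $U^*_L$ by
\begin{equation}\label{eq:lagr}
\mathcal L(M,\eta)=\sum_{j=1}^Tw_jr_j(M_j)+\sum_{j=1}^T\eta_j\,(M_{j-1}-M_j).
\end{equation}
\end{lemma}
\begin{proof}
Put $x_j=\psi(M_jp^j)$, so that $x_0=0$. Condition \eqref{eq:path} and $\psi(qS)=\psi(S)+1$ give $0<x_j-x_{j-1}\le1$. Draw a single $\xi$ uniformly from $[0,1)$ and set $n_j=\lfloor x_j+\xi\rfloor$. The increments of $n$ lie in $\{0,1\}$, so this is a random plan. Each $n_j$ is supported on the integers adjacent to $x_j$ and has mean $x_j$. Because $\psi$ and $r_j$ are affine between nodes, $\E\,q^{n_j}=M_jp^j$ and $\E\,r_j(q^{n_j}/p^j)=r_j(M_j)$. Take expectations in \eqref{eq:identity} and use \eqref{eq:nodes}.
\end{proof}

\section{The information rent and the optimal menu}\label{sec:optimal}
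\subsection{Ironing the imitation}
For a schedule $\tau$, define
\begin{equation}\label{eq:R}
R(\tau)=\max\left\{\sum_{j=1}^Tw_jr_j(M_j):\ M_j\in D_j,\quad 1=M_0\ge M_1\ge\dots\ge M_T\right\},
\end{equation}
with $R=0$ for the empty schedule. This is a separable concave problem with an order constraint. It is solved by the pool-adjacent-violators algorithm \citep{bcu2000}: maximize each term separately, and pool neighboring terms whenever their maximizers are out of order.

\begin{theorem}\label{thm:rent}
Fix a schedule $\tau$.
\begin{enumerate}
\item In every contract under which $\tau$ is optimal for the low type, the high type can obtain at least $U^*_L+R(\tau)$. In some such contract he can obtain no more.
\item Let $\delta<1$, let $M$ solve \eqref{eq:R}, and put $x_j=\psi(M_jp^j)$. Then $M$ is an imitation path. There are prizes $z_1,\dots,z_T$ such that, for every $j$,
\begin{gather}
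z_j\ge b^H_{\lceil x_j\rceil},\qquad\text{and}\qquad z_j\le b^H_{\lfloor x_j\rfloor+1}\ \text{ if }x_j<j,\label{eq:prize}\\
\sum_{i=j}^Tw_ip^i(z_i-b^L_i)\ge0,\quad\text{with equality if }M_j<M_{j-1}.\label{eq:balance}
\end{gather}
For any such prizes, the penalties $y_j=w_jz_j$ attain the bound in (i).
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: a contract that holds the rent to $R$.}
Problem \eqref{eq:R} maximizes a concave piecewise affine function over a polytope. Given a solution $M$, linear programming duality supplies multipliers $\eta_j\ge0$ such that $\eta_j(M_{j-1}-M_j)=0$ and $M$ maximizes $\mathcal L(\cdot,\eta)$ over $\prod_jD_j$. The maximum equals $R(\tau)$.

Choose the penalties that correspond to $\eta$ through \eqref{eq:eta}, and rule out unscheduled work. The low type obeys by Lemma~\ref{lem:identity}. By \eqref{eq:identity} and \eqref{eq:nodes}, any plan of the high type gains $\mathcal L(M',\eta)$ over $U^*_L$, where $M'_j=q^{n_j}/p^j\in D_j$. This is at most $R(\tau)$.

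\textit{Step 2: the prizes.}
Suppose that all $w_j$ are positive, and put
\begin{equation}\label{eq:z}
z_j=\frac{y_j}{w_j}=b^L_j+\frac{\eta_j-\eta_{j+1}}{w_jp^j}.
\end{equation}
The Lagrangian is separable. By \eqref{eq:slope}, its slope in $M_j$ on the piece $q^n<M_jp^j<q^{n-1}$ is $w_jp^j(b^H_n-z_j)$. We have $x_j>0$ because $M_j\le1$. A small increase in $M_j$ moves along the piece $n=\lceil x_j\rceil$. A small decrease stays in $D_j$ exactly when $x_j<j$, and it moves along the piece $n=\lfloor x_j\rfloor+1$. Hence $M$ maximizes the Lagrangian if and only if \eqref{eq:prize} holds. Condition \eqref{eq:balance} restates $\eta\ge0$ and complementary slackness. Thus the required prizes exist, and Step~1 applies to any prizes that satisfy both conditions.

\textit{Step 3: the solution is an imitation path.}
Continue to assume that all $w_j$ are positive. We must show the left inequality in \eqref{eq:path}, which is equivalent to $x_j\le x_{j-1}+1$. For $j=1$ it follows from $M_1\in D_1$.

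Suppose that it fails for some $j\ge2$. Then $M_j<M_{j-1}$, so $\eta_j=0$. Equation \eqref{eq:z} gives $z_{j-1}\ge b^L_{j-1}$ and $z_j\le b^L_j$. Let $n=\lfloor x_{j-1}\rfloor+1$. Since $x_{j-1}<x_j-1\le j-1$ and $x_j>n$, condition \eqref{eq:prize} yields
\[
b^H_n\ge z_{j-1}\ge b^L_{j-1},\qquad b^H_{n+1}\le z_j\le b^L_j.
\]
This contradicts Lemma~\ref{lem:cross}.

\textit{Step 4: no contract does better.}
By Step~3, the maximum in \eqref{eq:R} equals the maximum over imitation paths whenever all weights are positive. Both maxima are continuous in $w$, so they agree for all $w\ge0$. This covers $\delta=1$. Let $M$ be an imitation path that attains $R(\tau)$. Any contract under which $\tau$ is optimal for the low type has $\eta\ge0$. Lemma~\ref{lem:thin} then gives the high type a random plan that gains $\mathcal L(M,\eta)\ge R(\tau)$. One of the deterministic plans in its support gains at least as much.
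\end{proof}

The theorem describes the contract directly. If the agent has not succeeded by date $\tau_j$, he pays $(1-\delta^{\tau_{j+1}-\tau_j})z_j$ at that date when $j<T$, and $z_T$ at the last date. As long as the imitating high type works for sure at both $\tau_j$ and $\tau_{j+1}$, the ratio falls at both dates, and \eqref{eq:balance} gives $z_j=b^L_j$. Whenever $x_j$ is not an integer, \eqref{eq:prize} gives
\[
z_j=b^H_{\lceil x_j\rceil}.
\]
The prize in the low type's contract is then a break-even prize of the high type.

The remaining prizes balance the two sequences. Call a maximal run of equal $M_j$ a pool. On each pool with $M_j<1$, condition \eqref{eq:balance} requires $\sum_iw_ip^i(z_i-b^L_i)=0$. If $\log q/\log p$ is irrational, such a pool contains at most one integer $x_j$, and a pool with $M_j=1$ contains none. The path $M$ then determines every prize.

\subsection{The optimal menu}
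Summation by parts rewrites the rent as a discounted sum. With $r_0(1)=0$,
\begin{equation}\label{eq:flow}
R(\tau)=\max_{M\text{ satisfying }\eqref{eq:path}}\ \sum_{j=1}^Td_jf_j(M),\qquad f_j(M)=r_j(M_j)-r_{j-1}(M_{j-1}).
\end{equation}
Along an imitation path, $1-M_j$ and $j-x_j$ are nondecreasing, and $1-M_jp^j$ is strictly increasing. Equation \eqref{eq:r} therefore gives $f_j>0$. Every imitation path can be extended by holding it constant. It follows that $R\ge0$ and that deleting trials from the end of a schedule cannot raise $R$. Define
\begin{equation}\label{eq:Phi}
\Phi(\tau)=(1-\mu)\sum_{j=1}^Td_js^L_j-\mu R(\tau).
\end{equation}

\begin{lemma}\label{lem:finite}
The function $\Phi$ attains its maximum, and every maximizer has at most $t^L$ trials. A maximizer belongs to a finite list of schedules that can be constructed from the parameters.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:schedules}.

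\begin{theorem}\label{thm:menu}
For all parameters, the principal's value is
\begin{equation}\label{eq:value}
\mu\sum_{k=1}^{t^H}\delta^ks^H_k+\max_\tau\Phi(\tau).
\end{equation}
In every optimal menu, the high type generates the efficient surplus, the low type's schedule $\tau$ maximizes $\Phi$, and their payoffs are $R(\tau)$ and zero. For any maximizer $\tau$, the following menu is optimal.
\begin{enumerate}
\item The low type receives the contract of Theorem~\ref{thm:rent}, with $K$ chosen so that $U^*_L=0$.
\item The high type receives a contract that ends at date $t^H$, has a single large penalty for not having succeeded by then, and gives him the payoff $R(\tau)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The principal's payoff is expected surplus less the agent's expected payoff. Treat the outside option as an empty contract. In any menu, the high type generates at most $\sum_{k\le t^H}\delta^ks^H_k$. If the low type follows $\tau$, he generates $\sum_jd_js^L_j$ and receives $U^*_L\ge0$. By Theorem~\ref{thm:rent}, the high type receives at least $U^*_L+R(\tau)$. Hence \eqref{eq:value} is an upper bound. A menu attains it only if all these inequalities are equalities and $\tau$ maximizes $\Phi$.

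Now consider the stated menu, and let $Y$ be the present value of the penalty in (ii). Working at every date uniquely maximizes the probability of success, so the high type does so when $Y$ is large. Let $B$ be his expected discounted effort cost, which does not depend on $Y$. His fixed payment is set so that he receives $R(\tau)\ge0$. He accepts, and by Theorem~\ref{thm:rent} he does not gain from contract (i). A low type who took contract (ii) would receive at most
\[
R(\tau)+B-Y\bigl(p^{t^H}-q^{t^H}\bigr),
\]
which is negative for large $Y$. He therefore takes contract (i) and follows $\tau$. The menu attains \eqref{eq:value}.
\end{proof}

\section{Pauses and delayed trials}\label{sec:pause}
A pause lowers the surplus from every later trial. If the rent were linear in $d$, those trials would be worth either running at once or canceling. By \eqref{eq:flow}, however, the rent is a maximum of linear functions of $d$. An intermediate weight can then be strictly better than both alternatives.

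\begin{theorem}\label{thm:pause}
Fix any $\delta\in(0,1)$ and any integer $m\ge3$. There is a nonempty open set of parameters $(\beta,\ell,h,c,\mu)$ for which $t^H=1$, $t^L=2$, and every optimal menu has the low type work at dates $1$ and $m$ and at no others.
\end{theorem}
\begin{proof}
Take $\beta=\ell=1/2$, $h\in(2/3,1)$, and $c\in(1/10,1/6)$. Then $\kappa=1$ and
\[
b^L_1=4c,\quad b^L_2=6c,\quad b^L_3=10c,\qquad
b^H_1=\frac{2c}h,\quad b^H_2=\frac{c(2-h)}{hq}>6c.
\]
Thus $t^L=2$, and only schedules with at most two trials matter. The number $\vartheta=4q/(1+q)$ ranges over $(0,1)$ as $h$ ranges over $(2/3,1)$. Choose $h$ so that $\vartheta=\delta^{m-1}$.

By \eqref{eq:slope}, $r_1$ has slope $-c(2h-1)/h$ on its domain $[2q,2]$. The function $r_2$ has slope $c(2h-1)(3h-2)/(4hq)>0$ below $4q$, and a negative slope above $4q$. Problem \eqref{eq:R} is therefore solved by a common value $M_1=M_2\in[2q,\bar M]$, where $\bar M=\min\{1,4q\}$. On this interval its objective is affine. With $w_1=d_1-d_2$ and $w_2=d_2$, the slope is
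\[
\frac{c(2h-1)}{h\vartheta}\,(d_2-\vartheta d_1).
\]
Let $f_1,f_2>0$ be the flows in \eqref{eq:flow} along the path $M_1=M_2=2q$. Then
\[
R=f_1d_1+f_2d_2+g\,(d_2-\vartheta d_1)^+,\qquad g=\frac{c(\bar M-2q)(2h-1)}{h\vartheta}>0.
\]
The surpluses are $s^L_1=(1-4c)/2$ and $s^L_2=(1-6c)/4$. Choose $\mu$ so that $\nu=\mu/(1-\mu)$ equals $s^L_2/(f_2+g/2)$. Then
\begin{equation}\label{eq:example}
\frac{\Phi}{1-\mu}=\Bigl(s^L_1-\nu f_1+\frac{\nu g\vartheta}2\Bigr)d_1-\frac{\nu g}2\,\bigl|d_2-\vartheta d_1\bigr|.
\end{equation}
The numbers $f_1,f_2,g$ are proportional to $c$. As $c\uparrow1/6$, we have $\nu\to0$ and $s^L_1\to1/6$. For $c$ close to $1/6$, the coefficient of $d_1$ is therefore positive. Also $b^H_2>1$, so $t^H=1$. The unique maximizer of \eqref{eq:example} is $(d_1,d_2)=(\delta,\delta^m)$.

The feasible pairs $(d_1,d_2)$, with zeros for absent trials, form a compact set in which $(\delta,\delta^m)$ is isolated. The function $\Phi$ is jointly continuous in this pair and the parameters. The same schedule thus remains the unique maximizer after a small perturbation, which also preserves $t^H$ and $t^L$. Theorem~\ref{thm:menu} completes the proof.
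\end{proof}

The example shows why delay helps. A high type who works once and then stops is as likely to pay the second penalty as the first. The low type keeps working and is less likely to pay the second. Moving penalties to the second date therefore reduces the rent. The principal can do this until the first prize falls to $b^H_1$, at which point the high type would rather postpone his own trial. This happens when $d_2=\vartheta d_1$. Any further weight on the second trial carries a higher marginal rent, and the pause avoids it.

Patient parties can use a long pause to reach any intermediate weight. To describe the limit, view $\Phi$ as a function of $w$ on
\[
\Delta=\Bigl\{w\in\mathbb R_+^{t^L}:\ \textstyle\sum_jw_j\le1\Bigr\},
\]
using \eqref{eq:R}, \eqref{eq:Phi}, and $d_j=\sum_{i\ge j}w_i$.

\begin{proposition}\label{prop:patient}
As $\delta\uparrow1$, $\max_\tau\Phi(\tau)$ converges to $\max_{w\in\Delta}\Phi(w)$. The latter maximum is attained by a vector with at most two positive coordinates, and it is approached by schedules with at most one pause. The limit of the principal's value can be strictly greater than her value at $\delta=1$.
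\end{proposition}
\noindent The proof is in Appendix~\ref{app:schedules}.

\section{When is a simple contract enough?}\label{sec:simple}
The break-even contract leaves no slack in the low type's incentives. Whether it minimizes the rent depends on whether the two sequences of break-even prizes cross within the schedule.

\begin{proposition}\label{prop:simple}
Fix a schedule with $T$ trials.
\begin{enumerate}
\item If $b^H_T\le b^L_T$, the break-even contract minimizes the rent. If this inequality holds for $T=t^L$, some optimal schedule has no pause. It holds for every $T\le t^L$ when $t^H>t^L$.
\item If $\delta<1$ and, for some $k\le T$, both $b^H_{k-1}<b^L_{k-1}$ and $b^H_k>b^L_k$, the break-even contract leaves a rent strictly greater than $R(\tau)$.
\end{enumerate}
\end{proposition}
\noindent The proof is in Appendix~\ref{app:simple}.

Part (i) recovers the low type's contract found by \citet{hkl2016} for $t^H>t^L$. Part (ii) shows that, apart from ties, it stops being optimal as soon as the sequences cross.

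When periods are short, the rent has a simple approximation. Call $M_j=\max\{a,(q/p)^j\}$, with $a\in(0,1]$, a \emph{one-switch path}. On such a path the high type first works at every date. After at most one transitional date, he matches the low type's success rate exactly.

\begin{proposition}\label{prop:switch}
Let $\delta<1$. For every schedule, the largest value of $\sum_jw_jr_j(M_j)$ over one-switch paths is within $c\kappa h/(8q^2)$ of $R(\tau)$.
\end{proposition}
\noindent The proof is in Appendix~\ref{app:simple}.

If $c$, $\ell$, and $h$ are proportional to the length of a period, the error is of second order in that length. Ironing then reduces, up to this error, to the choice of a single number.

\section{Discussion and conclusion}\label{sec:discussion}
An agent who learns faster from failure can choose to learn more slowly. This option determines the cost of screening him. The principal can punish any plan that succeeds less often than the low type would at some date, so the rent is earned by plans that never do. The best of these is found by ironing, and the multipliers of the ironing problem give the optimal penalties. Because the best plan changes with the weights on different trials, the principal may also want to delay work that she does not want to cancel.

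The analysis keeps the assumptions of the original model. There are two types, contracts are deterministic, and transfers are not restricted by limited liability. With more types, a large terminal penalty that deters lower types would raise the rents of higher ones, so the two selection constraints could no longer be treated separately. Public observation of success also matters. An agent who could hide a success might work during a pause and report later.

The transfers are explicit for every schedule, while the schedule itself is found by a finite search. We do not have a closed form for it. In particular, we have shown that one pause is enough in the patient limit, but not that it is enough at every discount factor.

\appendix
\section{Optimal schedules: proofs}\label{app:schedules}
\subsection{Proof of Lemma~\ref{lem:finite}}
\begin{proof}
Deleting all trials after the first $t^L$ strictly raises surplus and does not raise $R$. We may thus assume $T\le t^L$ and pad $d$ with zeros to length $t^L$. If $\delta=1$, only $T$ matters and the result follows. Let $\delta<1$.

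The imitation paths of length $t^L$ form a polytope. The hyperplanes $M_jp^j=q^n$ divide it into finitely many cells, on each of which every $f_j$ is affine. Let $\mathcal V$ be the set of vertices of these cells. By \eqref{eq:flow}, $R=\max_{M\in\mathcal V}\sum_jd_jf_j(M)$. Put $F=\max_{M\in\mathcal V}\sum_jf_j(M)$.

Fix the first $k\ge0$ dates, with $\tau_0=0$. Let $\gamma$ be the smallest positive difference between two values of $\sum_{j\le k}d_jf_j(M)$ on $\mathcal V$, and let $\gamma=\infty$ if there is none. Suppose that
\begin{equation}\label{eq:long}
\tau_{k+1}>\tau_k+1\qquad\text{and}\qquad\delta^{\tau_{k+1}-1}F<\gamma.
\end{equation}
Multiply $d_j$ by $\alpha\in[0,1/\delta]$ for all $j>k$. These terms contribute a nonnegative amount less than $\gamma$ to $\sum_jd_jf_j(M)$. Only paths that maximize the first $k$ terms can therefore attain $R$. It follows that $R$ and $\Phi$ are affine in $\alpha$, and one of the endpoints is at least as good as $\alpha=1$. The endpoint $\alpha=0$ deletes the later trials. The endpoint $\alpha=1/\delta$ advances all of them by one period.

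Repeat this operation until \eqref{eq:long} fails or no later trial remains, first for $k=0$, then for $k=1$, and so on. We obtain a weakly better schedule in which each date is bounded by a number determined by the preceding dates. There are finitely many such schedules, and the best of them maximizes $\Phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:patient}}
\begin{proof}
Put $\phi_j(M)=(1-\mu)u_L(j,1)-\mu r_j(M)$. This function is convex. Since $\sum_jd_js^L_j=\sum_jw_ju_L(j,1)$,
\[
\Phi(w)=\min\Bigl\{\sum_jw_j\phi_j(M_j):\ (q/p)^j\le M_j\le1,\ M\text{ nonincreasing}\Bigr\}.
\]
Let $v\ge0$ be the maximum of $\Phi$ over vectors in $\Delta$ with at most two positive coordinates. Define
\[
I_j=\{M\in[(q/p)^j,1]:\ \phi_j(M)\le v\}.
\]
Taking $w$ to be the $j$th unit vector shows that $I_j$ is a nonempty closed interval.

Fix $j<k$. Any pair $M_j\ge M_k$ within the stated bounds extends to a feasible path. The minimax theorem, applied to weights on $\{j,k\}$ that sum to one, therefore gives such a pair with $\max\{\phi_j(M_j),\phi_k(M_k)\}\le v$. Hence $\max I_j\ge\min I_k$. The path $M_j=\max_{k\ge j}\min I_k$ is then nonincreasing and satisfies $M_j\in I_j$ for every $j$. Consequently $\Phi(w)\le v$ on all of $\Delta$, and so $\max_\tau\Phi(\tau)\le v$ for every $\delta$.

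If $v=0$, the empty schedule attains it. Otherwise, homogeneity gives a maximizer with weights $1-\alpha$ and $\alpha$ on some indices $j\le k$. Run the first $j$ trials at dates $1,\dots,j$. Run the other $k-j$ consecutively from a later date $t$, chosen so that $\delta^t\to\alpha$ as $\delta\uparrow1$. The weights of these schedules converge to the maximizer, and $\Phi$ is continuous.

For the last claim, take the parameters that give \eqref{eq:example}, and hold them fixed as $\delta\uparrow1$. The limit is the value at $(d_1,d_2)=(1,\vartheta)$. At $\delta=1$, only $(0,0)$, $(1,0)$, and $(1,1)$ are feasible, and each gives strictly less. The first term in \eqref{eq:value} is continuous in $\delta$.
\end{proof}

\section{Simple contracts: proofs}\label{app:simple}
\subsection{Proof of Proposition~\ref{prop:simple}}
\begin{proof}
For (i), Lemma~\ref{lem:cross} implies $b^H_j\le b^L_j$ for all $j\le T$. By \eqref{eq:slope}, each $r_j$ is maximized on $D_j$ at $(q/p)^j$. This path is decreasing, so it solves \eqref{eq:R} with multipliers $\eta=0$. These give the break-even contract.

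If the inequality holds at $T=t^L$, the same path solves \eqref{eq:R} for every relevant schedule, and $\Phi$ is linear in $d$. The trials after a pause then contribute either a positive amount, in which case the pause can be closed without loss, or a nonpositive amount, in which case they can be deleted. Finally, $t^H>t^L$ gives $b^H_{t^L+1}\le1<b^L_{t^L+1}$. Lemma~\ref{lem:cross} then gives $b^H_j<b^L_j$ for all $j\le t^L$.

For (ii), let $n_j$ be the number of indices $n\le j$ with $b^H_n\le b^L_j$. By \eqref{eq:u}, it maximizes $u_H(\cdot,b^L_j)$ on $\{0,\dots,j\}$. This sequence is nondecreasing. Its increments are at most one: this is immediate if $n_{j-1}=j-1$, and otherwise it follows from Lemma~\ref{lem:cross}. It is therefore a plan. Under the break-even contract, it gains $\sum_jw_j\max_{D_j}r_j$.

By \eqref{eq:slope}, the unique maximizer of $r_{k-1}$ is $(q/p)^{k-1}$. Every maximizer of $r_k$ is at least $q^{k-1}/p^k$, which is larger. No nonincreasing path maximizes both functions. Since all weights are positive, $R(\tau)<\sum_jw_j\max_{D_j}r_j$.
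\end{proof}

\subsection{Proof of Proposition~\ref{prop:switch}}
\begin{proof}
The function $\psi$ interpolates the convex function $\tilde\psi(S)=\log S/\log q$. The interval $[q^n,q^{n-1}]$ has length $hq^{n-1}$. On it, $\tilde\psi''\le1/(hq^{2n})$, because $|\log q|\ge h$. The error bound for linear interpolation gives $0\le\psi-\tilde\psi\le h/(8q^2)$. Define $\tilde r_j$ by replacing $\psi$ with $\tilde\psi$ in \eqref{eq:r}. Then
\begin{equation}\label{eq:approx}
r_j\le\tilde r_j\le r_j+\frac{c\kappa h}{8q^2}.
\end{equation}
The function $\tilde r_j$ is strictly concave on $(0,\infty)$ and peaks at
\[
\tilde M_j=\frac{\kappa}{|\log q|\,\bigl[\kappa p/\ell+(1/\ell-1/h)p^j\bigr]},
\]
which is strictly increasing in $j$.

Let $M$ maximize $\sum_jw_j\tilde r_j(M_j)$ under the constraints of \eqref{eq:R}. Suppose that $M_j<M_{j-1}$ and $M_{j-1}>(q/p)^{j-1}$ for some $j\ge2$. A small decrease in $M_{j-1}$ and a small increase in $M_j$ are each feasible. Optimality gives
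\[
M_{j-1}\le\tilde M_{j-1}<\tilde M_j\le M_j,
\]
a contradiction. Thus every strict decrease after the first date starts from the lower bound. If $M_k=(q/p)^k$ with $k\ge2$, then $M_{k-1}\ge(q/p)^{k-1}>M_k$, so $M_{k-1}$ is also at its lower bound. The path therefore follows the lower bound up to its last strict decrease and is constant afterward. It is a one-switch path. The result follows from \eqref{eq:approx} and $\sum_jw_j\le1$.
\end{proof}

\end{document}
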